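# Commutative integrally closed and cancellative residuated lattices have TOWER-complete universal theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gil-Férez, Lauridsen and Metcalfe proved that the equational theory of (commutative) integrally closed residuated lattices is decidable. They recorded the corresponding problem for cancellative residuated lattices as open, even under commutativity or integrality. In the commutative case we strengthen their decidability theorem from equations to all universal sentences, and we extend it to the cancellative and the integral cancellative varieties. All three universal theories are TOWER-complete, as are those of Casari algebras, sircomonoids and BCI-algebras.

## 1. Introduction

A *commutative residuated lattice* (CRL) is an algebra (A, ∧, ∨, ·, →, e) that is a lattice and a commutative monoid and satisfies ab ≤ c ⇔ a ≤ b→c. It is *integral* if e is its greatest element. We consider six classes.

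- **CIcRL** consists of the *integrally closed* CRLs, those satisfying x→x = e.
- **CanCRL** consists of the CRLs whose monoid is cancellative. It is a subvariety of CIcRL [1, 5].
- **CanCIRL** consists of the integral members of CanCRL.
- **Casari algebras** are members of CIcRL with a constant f such that (x→f)→f = x and f→e = e.
- **Sircomonoids** are commutative residuated partially ordered monoids in which e is maximal. Their signature is {·, →, e}, and a ≤ b iff a→b = e.
- **BCI-algebras** are exactly the {→, e}-subreducts of sircomonoids [15].

Put T₀ = 1 and T_{j+1} = 2^{T_j}. TOWER is the class of problems decidable in time T_{f(n)} for some elementary function f. Hardness refers to elementary many-one reductions [16].

### Previous results

Gil-Férez, Lauridsen and Metcalfe [5, Theorem 3.3 and the remarks after it] proved that the *equational* theory of integrally closed residuated lattices, with or without commutativity, is decidable and PSPACE-complete. Equational decidability is also known for sircomonoids [5], BCI-algebras [9] and Casari algebras [12]. These proofs use cut-free proof search and do not handle assumptions.

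The quasi-equational theory of all CRLs is undecidable [11, 2]. So is that of noncommutative integrally closed residuated lattices [5, 6]. Within CIcRL, the universal theory was known to be decidable at the two extremes: abelian lattice-ordered groups (ℓ-groups) [18] and integral CRLs [2]. Building on Lazić and Schmitz [10], Tanaka [17] proved that deducibility in the integral logics FL_ew and BCK is TOWER-complete.

For CanCRL and CanCIRL, decidability of even the equational theory is listed as open in [5, §1], and I know of no later solution. The closest result is Horčík's decidability theorem for the logic ΠMTL [7], which assumes both integrality and generation by chains.

### New results

**Theorem A.** For each of the six classes above, the universal theory and the quasi-equational theory are decidable and TOWER-complete.

**Corollary B.** The equational theories of CanCRL and CanCIRL are decidable.

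This settles both commutative cases of the open problem. The two bounds in Theorem A also hold more widely.

**Theorem C.** For every finite set E of {∨, ·, e}-equations, the subvariety of CIcRL defined by E has its universal theory in TOWER.

**Theorem D.** Every class of CRLs containing CanCIRL has a TOWER-hard quasi-equational theory.

For the varieties in Theorem C, [5] gives cut-free calculi but no general decidability result, even for equations.

### Method and credit

The Glivenko homomorphism of [5] shows that, under finitely many assumptions, the products of variables that are forced below e form a finitely generated monoid N. The products forced below a given variable form a finitely generated N-module. This replaces the use of integrality in the Dickson-lemma argument of [2].

Our countermodels use phase semantics, as in [2, 3], and the conucleus idea of [13]. The running-time analysis adapts Rackoff's induction [14, 10] to the faces of N. The lower bound borrows from [10] the idea of testing tower-sized values by repeated halving. Cancellativity forces the accepted sets to be convex, and we overcome this by placing machine configurations on hyperbolas.

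## 2. Preliminaries

Throughout, 0 ∈ ℕ and ‖·‖ is the maximum norm. We use the following known facts.

**(F1)** [5, Propositions 2.5 and 4.2] For A ∈ CIcRL, the map α(a) = (a→e)→e is a homomorphism onto an abelian ℓ-group, whose order and unit are inherited from A. For a sircomonoid, α is a homomorphism onto an abelian group. In both cases a ≤ α(a).

**(F2)** A quasi-equation true in the ℓ-group ℝ is true in all abelian ℓ-groups. Indeed, these are subdirect products of totally ordered abelian groups, each of which embeds in an ordered group elementarily equivalent to ℝ.

**(F3)** The {∨, ·, e}-reduct of any A ∈ CanCRL embeds in an abelian ℓ-group, namely its group of fractions with a/c ∨ b/c = (a∨b)/c [13].

**(F4)** [3] Over CRLs, each {∨, ·, e}-equation is equivalent to finitely many *simple* inequalities

$$\xi_1\cdots\xi_r\le\bigvee_{i=1}^s\prod_{j=1}^{r'}\xi_j^{a_{ij}}\qquad(0\le r\le r',\ a_{ij}\in\mathbb N),\tag{1}$$

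where the ξ_j are distinct variables.

We also need a standard fact about integer points.

**Lemma 1.** Let Q be a polyhedron inside an orthant of ℝ^a. Suppose it is defined by finitely many inequalities whose coefficients and constants are integers of absolute value at most R ≥ 1. Put Δ = a!R^a and let κ ≥ 1 be an integer.

1. If Q is a cone, it is generated by integer vectors of norm at most Δ.
2. Every integer point of Q has the form p + c₁r₁ + … + c_a r_a with c_j ∈ ℕ. Here p is an integer point of Q, each r_j ∈ κℤ^a lies in the recession cone of Q, and ‖p‖, ‖r_j‖ ≤ (a+1)κΔ.

*Proof.* By Cramer's rule, Δ bounds the vertices of Q and suitable integer generators of its extreme rays. This gives (1). By the theorems of Minkowski and Carathéodory, a point of Q is z + Σ_{j≤a} μ_j r_j, where z is a convex combination of vertices, μ_j ≥ 0, and each r_j is zero or κ times such a generator. Take c_j = ⌊μ_j⌋. ∎

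Two reductions will be used.

**(R1)** In a quasivariety, a clause "⋀Σ implies ε₁ or … or ε_s" holds iff some "⋀Σ implies ε_i" holds: otherwise take a product of countermodels. By conjunctive normal form, a TOWER bound for quasi-equations therefore gives one for universal sentences.

**(R2)** By (F1), in an integrally closed CRL, a sircomonoid or a BCI-algebra, the set {a : a→e = e} = α⁻¹(e) is an integral subalgebra. If the algebra is integral, this set is everything. So a quasi-equation holds in the integral members of a quasivariety of such algebras iff it holds in all members after adding the premise x→e = e for each of its variables.

## 3. The algorithm

In Sections 3–5, the class 𝒱 is one of the following.

- **Case I:** the subvariety of CIcRL defined by a fixed finite, possibly empty, set E of simple inequalities.
- **Case C:** CanCRL.
- **Case S:** sircomonoids.

### 3.1 Flattening

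Consider a quasi-equation with a nonempty set X₀ of variables.

Suppose first that we are in Case I and ℤ ∉ 𝒱. Then 𝒱 contains no nontrivial ℓ-group, so its members are integral by (F1). In this situation we add the redundant premises x→e = e for x ∈ X₀.

Now name by a variable every subterm of the quasi-equation and of the following extra terms:

- e, whose name is o;
- x→e for each x ∈ X₀;
- in Cases I and C, the term ⋀_{x∈X₀}(x ∧ (x→e)), whose name is t.

Write each premise y = z as y = z·o. We obtain a set X of ν variables and a set Σ of equations of the forms x = e and x = y∘z, where ∘ is a basic binary operation. It suffices to decide, for given x₀, y₀ ∈ X, whether

$$h(x_0)\le h(y_0)\text{ for every solution }h\text{ of }\Sigma\text{ in a member of }\mathcal V.\tag{2}$$

A number is called *elementary* if it is bounded by a fixed elementary function of ν.

Let M = ℕ^X, and identify each variable with its unit vector. For m ∈ M write h(m) = ∏_x h(x)^{m_x}.

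### 3.2 Weights

We define a homomorphism g: ℤ^X → ℤ^d, a subgroup Λ ⊆ ℤ^X, and an integer κ ≥ 1 with κℤ^X ⊆ Λ.

*Cases I and C.* Split the real solutions of Σ according to the signs of the variables and the order of the arguments in each lattice equation. This gives finitely many polyhedral cones, defined with coefficients of absolute value at most 2. Let g₁, …, g_d list the nonzero integer solutions of norm at most ν!2^ν. By Lemma 1, every real solution is a nonnegative combination of them. Put

g(m) = (g₁·m, …, g_d·m), Λ = ℤ^X, κ = 1.

A nonzero solution is nonzero on X₀, so g_i·t < 0 for every i. If ℤ ∉ 𝒱, then d = 0.

*Case S.* Let G be the abelian group presented by generators X and relations Σ, reading y→z as z − y. Compute a decomposition G ≅ ℤ^r × F with F finite. Let π: ℤ^X → ℤ^r be the induced map. Put g = (π, −π), Λ = ker(ℤ^X → F) and κ = |F|.

In all cases these data are computable in elementary time, and d, κ and the entries of g are elementary. For m, m′ ∈ ℤ^X define

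m ≼ m′ iff m′ − m ∈ Λ and g(m) ≤ g(m′).

In Case S this says that m and m′ are equal in G. Put

N = {n ∈ M : n ≼ 0} and P_x = {m ∈ M : m ≼ x}.

If x = e belongs to Σ, then P_x = N. Also put k = ν + d and λ(m) = (m, −g(m)) ∈ ℤ^k. For m, m′ in the same coset of Λ,

$$m'\in m+N\iff\lambda(m)\le\lambda(m').\tag{3}$$

A set Y ⊆ M is a *module* if Y + N ⊆ Y. It is *bounded* if there is b ∈ ℤ^X with m ≼ b for all m ∈ Y.

**Lemma 2.**

1. If h solves Σ in a member of 𝒱, then h(n) ≤ e for all n ∈ N.
2. For every bounded Y there is c ∈ M with Y + c ⊆ N.
3. In Cases I and C, Y is bounded iff g(Y) is bounded above in ℤ^d.

*Proof.* (1) In Cases I and C, every real solution v satisfies v·n ≤ 0. Applying (F2) to the solution α∘h gives α(h(n)) ≤ e. In Case S, n vanishes in G, so α(h(n)) = e. Now use h(n) ≤ α(h(n)).

(2) In Cases I and C, take a large multiple of t. In Case S, the variables naming x→e make the map M → G surjective. Take c inverse in G to a bound of Y.

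(3) If g(Y) is bounded above, a large multiple of −t bounds Y. The converse is clear. ∎

For Y, Z ⊆ M put Y→Z = {m ∈ M : m + Y ⊆ Z}.

**Lemma 3.**

1. A bounded module Y has a finite set F of minimal elements for the order (3), and Y = F + N. We call F the *basis* of Y.
2. If Y and Z are nonempty bounded modules, so are Y + Z and Y→Z. Moreover Y→Y = N.
3. In Cases I and C, Y ∪ Z and Y ∩ Z are also nonempty bounded modules.

*Proof.* (1) Y lies in one coset of Λ, and λ(Y) is bounded below. Apply Dickson's lemma.

All sets in (2) and (3) are clearly modules. Fix y ∈ Y and z ∈ Z.

(2) The claim for Y + Z is immediate. If b bounds Z, then b − y bounds Y→Z. If Y + c ⊆ N, then z + c ∈ Y→Z.

If m ∈ Y→Y, then y + jm ∈ Y for all j ∈ ℕ. Boundedness forces m ∈ Λ and g(m) ≤ 0, so m ∈ N. Conversely, N ⊆ Y→Y because Y is a module.

(3) Both sets are bounded by Lemma 2(3). Choose c with (Y ∪ Z) + c ⊆ N. Then y + z + c ∈ Y ∩ Z. ∎

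### 3.3 Saturation

A *table* is a family U = (U(x))_{x∈X} of modules with U(x) ⊆ P_x. We say that U contains the judgment m ⇒ x if m ∈ U(x). Tables are ordered by componentwise inclusion and represented by their bases.

In the following *ordinary rules*, the parameters m, m′, m_j range over M, and w ranges over X. For every x ∈ X we have the axiom x ⇒ x and the rule

**(Cut)** From m ⇒ x and m′ + x ⇒ w infer m + m′ ⇒ w.

Each equation of Σ contributes the following.

| Equation | Axioms | Rule |
|---|---|---|
| x = e | 0 ⇒ x | none |
| x = y·z | y+z ⇒ x | from m+y+z ⇒ w infer m+x ⇒ w |
| x = y→z | x+y ⇒ z | from m+y ⇒ z infer m ⇒ x |
| x = y∧z | x ⇒ y and x ⇒ z | from m ⇒ y and m ⇒ z infer m ⇒ x |
| x = y∨z | y ⇒ x and z ⇒ x | from m+y ⇒ w and m+z ⇒ w infer m+x ⇒ w |

In Case I, each inequality (1) in E contributes one more ordinary rule:

**(E)** From m + Σ_j a_{ij}m_j ⇒ w for all i, infer m + m₁ + … + m_r ⇒ w.

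In Case C we add a rule of a different kind. For a table U, let W(U) be the set of v ∈ ℝ^X such that

- v satisfies the e-, ·- and ∨-equations of Σ;
- v·n ≤ 0 for all n ∈ N;
- v·u ≤ v·x for all x ∈ X and u ∈ U(x).

The ∧- and →-equations are not imposed. Finitely many of these conditions suffice: the modules have finite bases, and by Lemma 1 the monoid N is generated by elements of elementary norm. The rule is:

**(Can)** From U infer m ⇒ w whenever m ∈ M and v·m ≤ v·w for all v ∈ W(U).

Let Φ(U) be obtained by adding to U all conclusions of single rule applications to U, and then closing under addition of N.

Then Φ(U) is a table. Indeed, the ordinary rules are sound when m ⇒ x is read as h(m) ≤ h(x), for any solution h in 𝒱. Apply this to the solutions g_i in ℤ or, in Case S, to the canonical solution in the discretely ordered group G. It follows that each conclusion m ⇒ w has m ∈ P_w. The same holds for (Can), because each g_i belongs to W(U).

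Let U₀ be the empty table and U_{s+1} = Φ(U_s). The union U_* of this chain is a table, so it has finite bases. Hence U_* = U_s for some s, and Φ(U_*) = U_*.

**The algorithm computes U₀, U₁, … until the sequence stabilizes, and then tests whether x₀ ∈ U_*(y₀).**

## 4. Correctness

**Proposition 4.** Statement (2) holds iff x₀ ∈ U_*(y₀).

*Proof.* **Soundness.** Let h solve Σ in A ∈ 𝒱. We show by induction on s that h(m) ≤ h(x) for all m ∈ U_s(x). The ordinary rules preserve this property, and so does addition of N, by Lemma 2(1).

An application of (Can) asserts that a quasi-equation in the language {∨, ·, e} holds in ℝ. Its premises are the finitely many conditions defining W(U_s). By (F2) and (F3) it holds in A. The assignment h satisfies its premises, so h(m) ≤ h(w).

**Completeness.** Write U = U_*. We build a solution h in a member of 𝒱 such that h(x₀) ≤ h(y₀) implies x₀ ∈ U(y₀).

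*Step 1: an integrally closed model.* This step applies in all three cases. For c ∈ M and w ∈ X, call

[c, w] = {m ∈ M : m + c ∈ U(w)}

a *basic set*. Call intersections of basic sets *closed*, and let γ be the associated closure operator on subsets of M. Closed sets are modules.

We have Y→[c,w] = ⋂_{y∈Y}[c+y, w]. So Y→Z is closed whenever Z is, which means that γ is a nucleus. By the standard nucleus construction [4, Chapter 3], the closed sets form a CRL with meet Y ∩ Z, join γ(Y ∪ Z), product γ(Y+Z), residual Y→Z and unit γ{0}. The map γ preserves products and joins.

If x = e is in Σ, then 0 ∈ U(x) ⊆ N, so U(x) = N. In particular N = [0,o] is closed, and γ{0} = N.

The closure of a bounded set Y is bounded: if Y + c ⊆ N, then Y ⊆ [c,o], and −c bounds [c,o]. By Lemma 3, the nonempty bounded closed sets therefore form an algebra B in the relevant signature, and B satisfies Y→Y = N. In Case S, a bounded set containing 0 is contained in N. So N is maximal and B is a sircomonoid.

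In Case I, B satisfies each inequality (1) in E. To see this, take Y_j ∈ B and arbitrary m_j ∈ Y_j. A basic set containing the right side of (1) contains every Σ_j a_{ij}m_j. By (E) it contains m₁ + … + m_r. Hence it contains the left side.

The set U(x) = [0,x] is closed and contains x. By (Cut), every basic set containing x contains U(x). Thus U(x) = γ{x} ∈ B. The remaining axioms and rules now give:

$$\begin{aligned}
U(x)&=\gamma\{y+z\}&&\text{if }x=y\cdot z\text{ is in }\Sigma,\\
U(x)&=\gamma\{y,z\}&&\text{if }x=y\vee z\text{ is in }\Sigma,\\
U(x)&=U(y)\cap U(z)&&\text{if }x=y\wedge z\text{ is in }\Sigma,\\
U(x)&=[y,z]=U(y)\to U(z)&&\text{if }x=y\to z\text{ is in }\Sigma.
\end{aligned}\tag{4}$$

In each line the axioms give one inclusion and the rule gives the other. So x ↦ U(x) solves Σ in B. Since x₀ ∈ U(x₀), this finishes Cases I and S.

*Step 2: a cancellative model.* In Case C, put W = W(U). For m ∈ M let m̂ be the function v ↦ v·m on W. Let A be the set of pointwise maxima of finitely many, and at least one, such functions. Under pointwise addition and maximum, A is a cancellative commutative monoid and a join-semilattice.

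For f ∈ A put D(f) = {m ∈ M : m̂ ≤ f}. This is a nonempty module. Evaluating at the points g_i ∈ W and using Lemma 2(3) shows that it is bounded.

Conversely, let Y be a nonempty bounded module. Since n̂ ≤ 0 for n ∈ N, the function σ(Y) = sup_{m∈Y} m̂ is the maximum over the finite basis of Y. So σ(Y) ∈ A. By Lemma 3 we may define

f ∧ f′ = σ(D(f) ∩ D(f′)) and f→f′ = σ(D(f)→D(f′)).

Every element of A is a finite join of functions m̂, and D(f)→D(f′) = {m : m̂ + f ≤ f′}. It follows that these operations are the meet and the residual in A. Hence A ∈ CanCRL.

The assignment x ↦ x̂ satisfies the e-, ·- and ∨-equations by the definition of W. That definition also gives U(x) ⊆ D(x̂), and (Can) gives the reverse inclusion. Thus D(x̂) = U(x) and x̂ = σ(U(x)). By the last two lines of (4), the ∧- and →-equations hold as well. Finally, x̂₀ ≤ ŷ₀ implies x₀ ∈ D(ŷ₀) = U(y₀). ∎

## 5. The running time

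Let ‖U‖ be the largest norm of a basis element of a component of U, or 0 if U is empty.

**Lemma 5 (one step).** There is an elementary number D such that ‖Φ(U)‖ + 2 ≤ (‖U‖+2)^D for every table U. Moreover Φ(U) is computable in time elementary in ν + ‖U‖.

*Proof.* Call a number *small* if it is at most (‖U‖+2)^{D′} for an elementary D′. Call a vector small if its norm is small. All the bounds below are effective.

Consider an ordinary rule. Its parameters form a tuple p ∈ M^a, with a bounded in terms of E alone. Its premises are L_i(p) ⇒ x_i and its conclusion is L(p) ⇒ w, where L_i and L are affine maps with nonnegative integer coefficients.

Suppose the premises hold in U. Choose basis elements u_i with L_i(p) ∈ u_i + N. Apply Lemma 1 to the polyhedron of real tuples p′ ≥ 0 satisfying λ(L_i(p′)) ≥ λ(u_i) for all i. We get p = p₀ + r, where p₀ is a small integer point of the polyhedron and r is a recession vector divisible by κ.

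By (3), the tuple p₀ + jr satisfies the premises for every j ∈ ℕ. Put n = L(p) − L(p₀) ∈ M. Then L(p₀) + jn ∈ P_w for all j, so n ∈ N. Thus every conclusion arises by adding an element of N to a conclusion with small parameters. The latter can be enumerated.

Now consider (Can). The set W(U) is a finite union of cones, each inside an orthant and defined with small coefficients. By Lemma 1(1), it suffices to test v·m ≤ v·w on the small integer points v of W(U), and these can be listed. So the conclusions for w are the integer points of a polyhedron with small coefficients, and they all lie in P_w. As before, Lemma 1(2) shows that each is a small conclusion plus an element of N. ∎

Proposition 4 and Lemma 5 already prove decidability. It remains to bound the number of iterations.

**Lemma 6 (shifting).** Let U and V be tables, and let n ∈ N satisfy U(x) + n ⊆ V(x) for all x. If m ∈ Φ(U)(w), then m + jn ∈ Φ(V)(w) for some j ∈ ℕ.

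*Proof.* It suffices to treat conclusions of rules. In an ordinary rule, add n to every parameter. Each premise gains a positive multiple of n, so it holds in V. The conclusion gains a nonnegative multiple of n.

Suppose m ⇒ w follows from U by (Can). The first two conditions in the definition of W(U) do not depend on U, and they define a finite union of polyhedral cones. Let Q be one of these cones. By Farkas' lemma there are numbers c_{u,x} ≥ 0, indexed by x ∈ X and the basis elements u of U(x), such that

v·(m − w) ≤ Σ c_{u,x} v·(u − x) for all v ∈ Q.

If v ∈ Q ∩ W(V), then v·(u − x) ≤ −v·n. Therefore, for j ≥ Σ c_{u,x},

v·(m + jn − w) ≤ (j − Σ c_{u,x}) v·n ≤ 0.

Choose j large enough for all the cones Q. Then (Can) yields m + jn ⇒ w from V. ∎

A *face* is a set I = {i : λ_i(n) > 0} ⊆ {1, …, k} with n ∈ N. The empty set is a face, and unions of faces are faces. For such I and n, and a table U, define

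$$\begin{aligned}U^I(x)&=\{m\in P_x: m+jn\in U(x)\text{ for some }j\in\mathbb N\}\\&=\{m\in P_x:\text{some basis element }u\text{ of }U(x)\text{ has }\lambda_i(u)\le\lambda_i(m)\text{ for all }i\notin I\}.\end{aligned}$$

The two descriptions agree by (3). The second shows that U^I does not depend on the choice of n, that U^∅ = U, and that U^I ⊆ U^J when I ⊆ J. It also shows that, for m ∈ P_x, membership in U^I(x) depends only on the *I-type* (x, (λ_i(m))_{i∉I}).

Suppose U ⊆ V^I. Since bases are finite, there is one j with U(x) + jn ⊆ V(x) for all x. Lemma 6 then gives Φ(U) ⊆ Φ(V)^I, and hence Φ(U)^I ⊆ Φ(V)^I. Applying this repeatedly to consecutive iterates, we get

$$U_s^I=U_{s+1}^I\quad\Longrightarrow\quad U_s^I=U_*^I.\tag{5}$$

**Proposition 7.** In Cases I, C and S, the universal theory of 𝒱 is in TOWER.

*Proof.* By Lemma 1 there is an elementary C such that every m ∈ P_x can be written as

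$$m=p+\sum_{j=1}^{\nu}c_jr_j,\qquad c_j\in\mathbb N,\quad r_j\in N,\quad\|\lambda(p)\|,\|\lambda(r_j)\|\le C.\tag{6}$$

We construct numbers H₀ ≤ H₁ ≤ … ≤ H_{k+1} such that U_{H_a}^I = U_*^I for every face I with |I| > k − a. Take H₀ = 0, for which the condition is vacuous.

Suppose H = H_a has been constructed. Let R bound ‖λ(u)‖ for all basis elements u of U_H. Lemma 5 gives ‖U_H‖ ≤ 2^{D^H}, so R can be taken elementary in ν + H.

Let I be a face of size k − a. Take m ∈ U_*^I(x) \ U_H^I(x) and write it as in (6).

*Claim: if the support of λ(r_j) is not contained in I, then c_j < R + C.*

Let J be the union of I and that support. It is a strictly larger face, so m ∈ U_*^J(x) = U_H^J(x). Hence some basis element u of U_H(x) has λ_i(u) ≤ λ_i(m) for all i ∉ J. If c_j ≥ R + C, then for i ∈ J \ I we also have

λ_i(m) ≥ c_j − C ≥ R ≥ λ_i(u).

This puts m in U_H^I(x), a contradiction. The claim follows.

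By the claim, |λ_i(m)| ≤ B for all i ∉ I, where B = C + νC(R+C). So at most ν(2B+1)^k I-types occur in U_*^I \ U_H^I. By (5), each further iteration adds at least one of them until U_*^I is reached. We can therefore take

H_{a+1} = H_a + ν(2B+1)^k.

Thus H_{a+1} is bounded by a fixed elementary function of ν + H_a. Since k is elementary, H_{k+1} is bounded by a tower of elementary height. Taking I = ∅ gives U_{H_{k+1}} = U_*. By Lemma 5, the total running time is also bounded by a tower of elementary height. Proposition 4 and (R1) finish the proof. ∎

Together with (F4), this proves Theorem C.

## 6. The lower bound

The notation of this section is independent of Sections 3–5. An *upset* is a subset of ℝ₊^k = [0,∞)^k that is upward closed in the coordinatewise order.

### 6.1 Newton polyhedra

Let 𝐍_k consist of the sets conv(F) + ℝ₊^k, for F ⊆ ℕ^k finite and nonempty. Order it by inclusion and take Minkowski sum as the product. The unit ℝ₊^k is the greatest element, and the join is the convex hull of the union.

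For a nonempty convex upset K, put [K] = conv(K ∩ ℕ^k). By Dickson's lemma [K] ∈ 𝐍_k, and it is the largest member of 𝐍_k contained in K. Hence 𝐍_k has meets and residuals:

P ∧ Q = [P ∩ Q] and P→Q = [{v ≥ 0 : v + P ⊆ Q}].

A member P is determined by the real-valued function c ↦ min_{v∈P} c·v on ℝ₊^k, and these functions add under Minkowski sum. So 𝐍_k is cancellative, and **𝐍_k ∈ CanCIRL**.

### 6.2 Programs and convex invariants

A *program* has k registers, finitely many states, and finitely many rules

q ← (F₁; r₁), …, (F_s; r_s), with s ≥ 0.

Here q and the r_i are states and F_i(v) = D_i v + b_i. Each D_i is diagonal with diagonal entries in {½, 1, 2}, and b_i ∈ {−1,0,1}^k.

Acceptance is defined inductively: q *accepts* v ∈ ℕ^k if, for some rule for q, each F_i(v) lies in ℕ^k and is accepted by r_i.

An *invariant* is a family of nonempty convex upsets K(q), not necessarily closed, with the following property. For each rule and each real v ≥ 0, if F_i(v) ∈ K(r_i) for all i, then v ∈ K(q).

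**Lemma 8.** From a program one can compute in polynomial time a finite set Γ of inequalities, with the states among its variables, such that for every state q:

1. If q accepts 0, then Γ implies e ≤ q in all CRLs.
2. If some invariant has 0 ∉ K(q), then Γ does not imply e ≤ q in 𝐍_{2k}.

*Proof.* A map Dv + b can be performed by doubling single registers to reach 2Dv, then halving the whole vector, then translating. After introducing intermediate states, we may therefore assume that each rule has one of the five forms below.

This change preserves acceptance. It also lets us extend any invariant. Each new state has just one rule, and we assign to it the set of v ≥ 0 satisfying the premises of that rule. That set is a nonempty convex upset.

Take variables a_i and a′_i for i ≤ k, and write a^v = ∏ a_i^{v_i}. Let Γ consist of the inequalities a_i ≤ e and the following. Here b = b⁺ − b⁻ is the decomposition into positive and negative parts, and ρ is a fresh variable for each doubling rule.

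| Rule | Inequalities |
|---|---|
| q ← (no premises) | e ≤ q |
| q ← (id; r), (id; r′) | r ∧ r′ ≤ q |
| q ← (v+b; r) | a^{b⁻}·(a^{b⁺}→r) ≤ q |
| q ← (v/2; r) | r·r ≤ q |
| q ← (double register i; r) | a′_i·(a_i→r) ≤ r; r ≤ ρ; a_i·((a′_i)²→ρ) ≤ ρ; ρ ≤ q |

(1) We show by induction that if q accepts v, then Γ implies a^v ≤ q. Only doubling needs comment. Write a^v = c·a_i^j, where j = v_i. By induction, c·a_i^{2j} ≤ r. Using the first inequality 2j times gives c·(a′_i)^{2j} ≤ r ≤ ρ. Using the third j times gives c·a_i^j ≤ ρ ≤ q.

(2) Write points of ℝ₊^{2k} as (v, v′), and let ε_i be the i-th unit vector of ℝ^k. Interpret a_i and a′_i as the orthants with vertices (ε_i, 0) and (0, ε_i). Interpret each state q, and the variable ρ of each doubling rule, by

q ↦ [{(v,v′) : v + v′ ∈ K(q)}],

ρ ↦ [{(v,v′) : v + v′ + v_i ε_i ∈ K(r)}].

To verify an inequality P ≤ [K] with P ∈ 𝐍_{2k}, it suffices to check P ⊆ K. The first three rows then follow directly from invariance. The fourth follows from invariance and the identity K(r) + K(r) = 2K(r), which holds by convexity. In the last row:

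- The first inequality holds because v + v′ takes the same value on (0, ε_i) and (ε_i, 0).
- The second holds because K(r) is an upset.
- The third holds because v + v′ + v_i ε_i takes the same value on (ε_i, 0) and (0, 2ε_i).
- For the fourth, doubling register i of v + v′ gives a vector above v + v′ + v_i ε_i ∈ K(r). So v + v′ ∈ K(q).

Thus Γ holds. If 0 ∉ K(q), then e ≤ q fails. ∎

### 6.3 Proof of Theorem D

We use deterministic counter machines. They start in a state q₀ with all counters zero and have instructions of two kinds:

- q: increment c_i and go to r;
- q: if c_i = 0 go to r, otherwise decrement c_i and go to r′.

There is also a rejecting state, and an accepting state that is entered only with all counters zero.

Fix a language in TOWER. Given an input word, we can construct in elementary time such a machine and a number n ≥ 2, written in unary, with two properties. The machine accepts iff the word is in the language, and its counters never exceed T_{n−1}. This is the standard simulation of Turing machines by counter machines, with the input built into the instructions.

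Put S = T_n. We build a program whose registers are, in order:

- w₀, …, w_{n−1};
- the *main registers* x_i, y_i, one pair for each counter;
- z₀, …, z_{n−1}.

Counter values c are encoded in the main registers by the point

φ(c): x_i = S·2^{c_i}, y_i = S·2^{−c_i}.

**Initialization.** An operation on "w_n" means that operation on every main register. The rules are:

- start ← (add 1 to w₀ and w₁; π₁);
- π_j ← (subtract 1 from w_{j−1} and double w_j; π_j), for 1 ≤ j ≤ n;
- π_j ← (add 1 to w_{j+1}; π_{j+1}), for 1 ≤ j < n;
- π_n ← (id; q₀).

**Tests.** For each main register u there are states τ^u_0, …, τ^u_n. In their rules, z_n stands for u.

- τ^u_j ← (halve z_j and add 1 to z_{j−1}; τ^u_j), for 1 ≤ j ≤ n;
- τ^u_j ← (subtract 1 from z_j; τ^u_{j−1}), for 1 ≤ j ≤ n;
- τ^u_0 ← (subtract 1 from z₀; end);
- end ← (no premises).

**Simulation.** Let G_i double x_i and halve y_i.

- An increment instruction gives q ← (G_i; r).
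- A branching instruction gives two rules: q ← (id; r), (id; τ^{y_i}_n), and q ← (G_i⁻¹; r′), (G_i⁻¹; τ^{x_i}_n).
- The accepting state has one rule, with premises (id; τ^u_n) for all main registers u.
- The rejecting state has no rules.

**Claim 1. If the machine accepts, then start accepts 0.**

First, τ^u_j accepts every integer vector in which z_j is a positive multiple of T_j and z₀ = … = z_{j−1} = 0. This is clear for j = 0. For j > 0, apply the halving rule T_{j−1} times, then the exit rule, and use induction.

During initialization we enter π_j with w_{j−1} = T_{j−1} and w_j = 1, and we can leave with w_j = T_j. So we reach q₀ with the main registers at φ(0) and all z-registers zero.

Now follow the run. Each φ(c) is an integer vector because c_i ≤ T_{n−1}. Every test is applied to a positive multiple of S, so it succeeds. This proves Claim 1.

**Claim 2. If the machine rejects, there is an invariant with 0 ∉ K(start).**

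For a convex upset K and a set Z of registers, put

K⟨Z⟩ = K ∪ {v ≥ 0 : some register in Z is positive}.

This is an upset. It is also convex: a proper convex combination of two of its points either has a positive register in Z, or is a combination of two points of K.

In the space of main registers, let Ω = {x_i y_i ≥ S² for all i}. Each φ(c) is an extreme point of Ω, by strict convexity of the hyperbolas, and is also a minimal point of Ω. Hence

Ω_q = Ω \ {φ(c) : the configuration (q,c) occurs in the run}

is a nonempty convex upset. Define the following sets. Unmentioned registers are unconstrained, and w_n now denotes the average of the main registers.

- K(end) is the whole orthant, and K(τ^u_0) = {z₀ ≥ 1}.
- K(τ^u_j) = {z_j·2^{z_{j−1}} ≥ T_j}⟨z₀, …, z_{j−2}⟩ for j ≥ 1.
- K(q) = Ω_q⟨z₀, …, z_{n−1}⟩ for each machine state q.
- K(π_j) = {w_j·2^{w_{j−1}} > T_j}⟨all registers after w_j⟩. For j = n these are the z-registers.
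- K(start) = {v ≥ 0 : v ≠ 0}.

These are nonempty convex upsets, since s ↦ T·2^{−s} is convex and decreasing.

To check invariance, let v ≥ 0 satisfy the premises of a rule. If the set for its conclusion has the form K⟨Z⟩, we may assume that v vanishes on Z.

*Loops.* The looping rules for τ^u_j and π_j preserve the displayed products and do not change the registers in Z.

*Test exits.* The rules for end and τ^u_0 are immediate. For j ≥ 1, the premise of the exit rule gives z_j ≥ 1 and z_{j−1} ≥ T_{j−1}. So z_j·2^{z_{j−1}} ≥ T_j.

*Simulation.* Here z₀ = … = z_{n−1} = 0, so membership in K(τ^u_n) means u ≥ S. The premises of the accepting rule therefore put the main registers in Ω. No point was removed for that state, because the machine rejects.

For the other simulation rules, G_i and G_i⁻¹ preserve Ω, so the main part of v lies in Ω. Suppose it equals φ(c) for a configuration (q,c) of the run. The test on y_i can hold only if c_i = 0. The test on x_i after G_i⁻¹ can hold only if c_i ≥ 1. So the rule performs the machine's actual next step. Its first premise then concerns a removed point, a contradiction.

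*Initialization exits.* For j < n, the premise gives 2^{w_j} > T_{j+1}, so w_j > T_j. For j = n, the main part of v lies in Ω \ {φ(0)}. The arithmetic–geometric mean inequality then gives w_n > S. In both cases v ∈ K(π_j).

*Start.* The image of 0 has w₁·2^{w₀} = 2 = T₁ and all later registers zero. So it is not in K(π₁), and the premise forces v ≠ 0.

This proves Claim 2.

By Lemma 8, the quasi-equation "Γ implies e ≤ start" holds in all CRLs if the machine accepts, and fails in a member of CanCIRL if it rejects. The reduction is elementary, so Theorem D follows. ∎

## 7. Proof of Theorem A

**CIcRL, CanCRL and CanCIRL.** Proposition 7 gives the upper bound for the first two classes, and (R1) and (R2) transfer it to the third. Theorem D gives all three lower bounds.

**Sircomonoids and BCI-algebras.** Proposition 7 covers sircomonoids, and hence their {→, e}-subreducts. Deducibility in BCK-logic is TOWER-hard [17, Corollary 23]. It is a special case of the quasi-equational theory of BCK-algebras, which are the integral BCI-algebras. By (R2), hardness passes to BCI-algebras and therefore to sircomonoids.

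**Casari algebras, upper bound.** Let A ∈ CIcRL and let f ∈ A satisfy f→e = e. The map j(a) = (a→f)→f is a nucleus, with j(e) = f→f = e and j(f) = f. Its image, with the inherited ∧, →, e, f and the operations j(a∨b) and j(ab), is therefore a Casari algebra. Every Casari algebra arises this way, with j the identity.

Given a universal sentence, apply j to its variables, joins and products. Treat f as a new universally quantified variable and add the hypothesis f→e = e. The resulting sentence holds in CIcRL iff the original holds in all Casari algebras.

**Casari algebras, lower bound.** Every integral CRL A is a subreduct of a Casari algebra, namely its disconnected rotation [8]. This is obtained by placing an order-reversed copy {a′ : a ∈ A} below A and putting

a·b′ = (a→b)′, a′·b′ = e′, f = e′.

The residual is x→y = ¬(x·¬y), where ¬ exchanges a and a′. So Theorem D applies to the class of f-free subreducts of Casari algebras. ∎

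## 8. Scope

Commutativity cannot be dropped from Theorem A for integrally closed or for cancellative residuated lattices. By the noncommutative form of (F1), a quasi-equation with conclusion s ≤ e holds in either variety iff it holds in all ℓ-groups, and that problem is undecidable [6].

Two questions are not settled here: decidability of the *equational* theory of noncommutative cancellative residuated lattices, and the exact complexity of the equational theories in Corollary B.
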